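\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Complete and shielded fill-ins]{Total mean curvature and compactification of noncompact fill-ins}
\author{Claude}
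\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gromov's total mean curvature bound for complete fill-ins and for shielded fill-ins of Bartnik data with nonnegative mean curvature, in every dimension $n\ge3$ and with no spin assumption. This strengthens a theorem of Lee, Lesourd, and Unger, who bounded the minimum of the mean curvature for $n\le 7$. We also show that the Brown--York mass is strictly positive whenever there is a shielded fill-in or a complete noncompact fill-in with nonnegative scalar curvature (NNSC).

Finally, we prove that Bartnik data with a complete NNSC fill-in always have a compact NNSC fill-in with additional minimal boundary components. The data are preserved exactly, and there is no restriction on the dimension or on the sign of the mean curvature. This answers a question of the same authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

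We begin with the results of D.~Lee, M.~Lesourd, and R.~Unger \cite{LLU} on noncompact fill-ins. Throughout, $n\ge3$. The mean curvature $H$ of a boundary is computed with the outward normal $\nu$, so that it is positive for a Euclidean ball.

\begin{defn}
\emph{Bartnik data} $(\Sigma^{n-1},\gamma,\eta)$ consist of a closed Riemannian manifold, not necessarily connected or orientable, and a smooth function on it. A \emph{fill-in} is a connected Riemannian manifold $(\Omega^n,g)$ with boundary $(\Sigma,\gamma)$ and $H=\eta$. It is \emph{NNSC} if its scalar curvature $R$ is nonnegative. A \emph{fill-in with minimal inner boundary} may have further compact boundary components, all of them minimal.
\end{defn}

\begin{defn}[\cite{LLU}]\label{def:shield}
A fill-in is \emph{shielded} if it has open subsets with $U_0\supset\overline U_1$, $U_1\supset\overline U_2$, and $U_2\supset\Sigma$, where $\overline U_0$ is compact with smooth nonempty frontier $\Gamma$, such that for some constants $\kappa,\eta_0>0$:
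\begin{enumerate}
\item $R\ge0$ on $U_0$ and $R\ge\kappa$ on $\overline U_1\setminus U_2$;
\item $H\ge-\eta_0$ on $\Gamma$;
\item $D_0>\frac4{\kappa D_1}-\frac2{\eta_0}$, where $D_0=\dist(\Gamma,U_1)$ and $D_1=\dist(\partial U_1,U_2)$.
\end{enumerate}
\end{defn}

If a component $\Sigma_1$ of $\Sigma$ is isometric to a strictly convex hypersurface of $\mathbb R^n$ with mean curvature $H_0$, its \emph{Brown--York mass} is
\[
m_{\mathrm{BY}}(\Sigma_1,\gamma,\eta)=\frac1{(n-1)\omega_{n-1}}\int_{\Sigma_1}(H_0-\eta).
\]
The next theorem extends results of P.~Miao \cite{Miao21} and of Y.~Shi and L.-F.~Tam \cite{ST} on compact fill-ins.

\begin{thm}[Lee--Lesourd--Unger \cite{LLU}]\label{thm:LLU}
Let $n\le7$, and suppose that $(\Sigma,\gamma,\eta)$ has a NNSC fill-in which is complete or shielded.
\begin{enumerate}
\item We have $\min_\Sigma\eta\le\lambda$, where $\lambda$ depends only on $(\Sigma,\gamma)$.
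\item If $\eta>0$ and every component of $\Sigma$ is isometric to a strictly convex hypersurface of $\mathbb R^n$, then every component has $m_{\mathrm{BY}}\ge0$. Equality forces the fill-in to be complete and Ricci-flat.
\end{enumerate}
\end{thm}

M.~Gromov \cite{Four} conjectured that for compact fill-ins one can bound $\int_\Sigma\eta$, and the versions for complete and for shielded fill-ins were proposed in \cite{LLU}. Examples of C.~B\"ar \cite{Bar2} and Z.~Wang \cite{ZW} show that some control of $\eta$ from below is needed. For compact spin fill-ins with $\eta$ bounded below, the conjecture was proved by B\"ar \cite{Bar1} and by G.~Frenck, B.~Hanke, and S.~Hirsch \cite{FHH}. For compact fill-ins with $\eta\ge0$, it follows without a spin assumption from the work of Shi, W.~Wang, and G.~Wei \cite{SWW}, of Frenck, Hanke, and Hirsch \cite{FHH}, and of Wang and Wei \cite{WW}. Complete \emph{spin} fill-ins were treated by S.~Raulot \cite{Rau} and, with sharp constants, by T.-K.~A.~Chow \cite{Chow}.

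Our first theorem settles both proposed versions for $\eta\ge0$.

\begin{thm}\label{thm:total}
Let $(\Sigma^{n-1},\gamma)$ be a closed Riemannian manifold, $n\ge3$, and let $\sigma\in\mathbb R$. There is a constant $\Lambda=\Lambda(\Sigma,\gamma,\sigma)$ with the following property. If $\eta\ge0$ and $(\Sigma,\gamma,\eta)$ has a fill-in which is either
\begin{itemize}
\item complete, with $R\ge\sigma$; or
\item shielded,
\end{itemize}
then
\[
\int_\Sigma\eta\le\Lambda.
\]
\end{thm}

The constant does not depend on the parameters of the shield. In particular, Theorem~\ref{thm:LLU}(1) holds in all dimensions. On the way, we extend Theorem~\ref{thm:LLU}(2) as well.

\begin{thm}\label{thm:BY}
Let $n\ge3$ and $\eta>0$. Suppose that $(\Sigma,\gamma,\eta)$ has a shielded fill-in or a complete noncompact NNSC fill-in. Then $m_{\mathrm{BY}}(\Sigma_1,\gamma,\eta)>0$ for every component $\Sigma_1$ that is isometric to a strictly convex hypersurface of $\mathbb R^n$.
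\end{thm}

The equality case of Theorem~\ref{thm:LLU}(2) is thereby reduced to compact fill-ins, where it characterizes Euclidean domains \cite{ST,EMW}.

Lee, Lesourd, and Unger also asked two questions about the relation between complete and compact fill-ins. The first is whether some data with $\Sigma$ null-cobordant have a complete NNSC fill-in but no compact one. The second, which they regard as the better formulation, allows the compact fill-in to have minimal inner boundary. The answer to the second question is no.

\begin{thm}\label{thm:compact}
Let $n\ge3$, and let $(\Omega,g)$ be a complete NNSC fill-in of arbitrary Bartnik data $(\Sigma,\gamma,\eta)$. Then some compact domain $D\subset\Omega$ containing $\Sigma$ carries a metric that makes it a NNSC fill-in of the same data $(\Sigma,\gamma,\eta)$ with minimal inner boundary.
\end{thm}

Every restriction on the data of compact NNSC fill-ins with minimal inner boundary therefore holds, with the same constants, for complete NNSC fill-ins. Note that $D$ is orientable or spin whenever $\Omega$ is. For $\eta>0$ there is a converse, and in low dimensions the inner boundary can be removed.

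\begin{cor}\label{cor:positive}
Let $\eta>0$.
\begin{enumerate}
\item The data $(\Sigma,\gamma,\eta)$ have a complete NNSC fill-in if and only if they have a compact NNSC fill-in with minimal inner boundary.
\item Suppose that they have a complete NNSC fill-in $\Omega$, and that either $n=3$ and $\Sigma$ is null-cobordant, or $n=4$ and $\Omega$ is orientable. Then they have a compact NNSC fill-in whose boundary is exactly $\Sigma$.
\end{enumerate}
\end{cor}

\begin{rk}
We do not settle the first question outside the range of Corollary~\ref{cor:positive}(2). As half-cylinders show, it includes the problem of whether every metric of positive scalar curvature on a null-cobordant manifold has a compact NNSC fill-in with $\eta=0$. We also do not know whether Theorem~\ref{thm:compact} holds for shielded fill-ins, and Theorem~\ref{thm:total} does not treat negative lower bounds for $\eta$.
\end{rk}

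The common tool is Proposition~\ref{prop:cut}. It cuts a fill-in along one of Gromov's $\mu$-bubbles \cite{Four}, and turns the minimizing property of the bubble into a trace inequality. This inequality makes the conformal Laplacian positive under its natural Robin boundary condition. Exhaustions by domains with minimizing boundary are combined with the conformal Robin form in related work of S.~Chen \cite{Chen} on uniformly positive scalar curvature. To handle high dimensions, we arrange for the bubble to be strongly mean convex near its singular set, and then smooth it.

This gives Theorem~\ref{thm:compact} with an arbitrarily small loss in $\eta$. In Section~\ref{sec:static} we show that the loss can be recovered unless the fill-in is static with a potential that is bounded above and below at infinity. We then show that such a static manifold already has a weakly mean convex cut. The positive mass theorem is not used for Theorem~\ref{thm:compact}.

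Theorem~\ref{thm:total} follows the strategy of \cite{SWW,FHH,WW}, which extends the fill-in until its boundary is a round sphere. We treat the negative scalar curvature of the extension as part of the shield. As a result, we need only the asymptotically flat positive mass theorem, and no handle decompositions.

\section{Preliminaries}

Let $\Sigma$ be a distinguished compact union of boundary components of a manifold. A \emph{domain} will be a compact smooth submanifold $D$ of codimension zero that contains a neighborhood of $\Sigma$. We write $\partial'D=\partial D\setminus\Sigma$.

\subsection{Conformal changes, gluing, and mass}
Put $a=\frac{4(n-1)}{n-2}$, so that $a>4$ and $2-\frac4a=\frac n{n-1}$. The metric $u^{4/(n-2)}g$, which we call the conformal change of $g$ by $u$, has
\[
\tilde R=u^{-\frac{n+2}{n-2}}(-a\Delta u+Ru),\qquad \tilde H=u^{-\frac n{n-2}}\left(\tfrac a2\partial_\nu u+Hu\right).
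\]

\begin{lem}[B\"ar--Hanke {\cite[Theorem 3.7]{BH}}]\label{lem:BH}
Let $T$ be a compact union of boundary components, with induced metric $\gamma$, near which $R>\sigma$ for a constant $\sigma$. Let $k$ be a symmetric two-tensor on $T$ with $\tr_\gamma k\le H$. For all large $C$, the metric can be changed in an arbitrarily small neighborhood of $T$, keeping $R>\sigma$ there, so that it equals $dt^2+\gamma-2tk-Ct^2\gamma$ near $T$. Here $t$ is the distance to $T$.
\end{lem}

Thus the mean curvature can be lowered at will. Also, two manifolds can be glued smoothly along isometric boundaries, keeping $R>\sigma$, whenever the two mean curvatures have nonnegative sum. All gluings below are of this kind.

\begin{thm}[Positive mass theorem]\label{thm:pmt}
A complete asymptotically flat manifold of dimension $n\ge3$ with $R\ge0$, whose boundary is empty or is compact and minimal, has nonnegative ADM mass.
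\end{thm}

This is due to Schoen and Yau for $n\le7$ (see \cite{SY79,SY17}), to Witten \cite{Wit} for spin manifolds, and to Bi, Hao, He, Shi, and Zhu \cite{BHHSZ} for $n\le19$. For arbitrary $n$, see Brendle and Wang \cite{BW}, and also \cite{SY17}. A minimal boundary is removed by doubling and smoothing as in \cite{Miao02}.

Now let $(\Omega,g)$ be a complete noncompact fill-in, exhausted by connected domains $\Omega_j$. For $f\in C_c^\infty(\Omega)$, let $Gf$ be the limit of the solutions of $-\Delta u_j=f$ on $\Omega_j$ with zero boundary values. The limit exists because the $u_j$ are monotone for $f\ge0$ and have bounded energy, by the Poincar\'e inequality for functions vanishing on $\Sigma$. By the maximum principle, $Gf$ is bounded. If $f\ge0$ and $f\not\equiv0$, then $Gf\ge0$, and $\partial_\nu Gf<0$ on $\Sigma$.

\subsection{Weights}
Let $M$ be compact with $\partial M=\Sigma\sqcup\Gamma$, where $\Gamma$ may be empty. A \emph{weight} on $M$ is a smooth function $h\ge0$ that vanishes near $\Sigma$ and satisfies $H+h>0$ on $\Gamma$. We set
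\[
\cR_h=R+\tfrac n{n-1}h^2-2|\nabla h|.
\]

\begin{lem}\label{lem:weights}
\leavevmode
\begin{enumerate}
\item Let $K$ be a connected domain in a complete noncompact fill-in. There is a compact set $K_1$ with the following property. For every $\ve>0$, some connected domain $M\supset K$ with $K\cap\partial'M=\emptyset$ has a weight $h$ that vanishes near $K$ and satisfies $11|\nabla h|\le h^2+\ve\mathbf 1_{K_1}$.
\item In a shielded fill-in, $M=\overline U_0$ has a weight with $\cR_h\ge0$ on $M$ and $\cR_h>0$ on $\spt h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a smooth proper function $r\ge0$ with $|\nabla r|\le1$. Choose a cutoff $0\le\chi\le1$ that vanishes near $K$ and equals $1$ outside a compact set $K_1$. For a large regular value $L$ of $r$, put $h=11\chi/(L-r)$ on $\{r<L\}$. Then $11|\nabla h|\le h^2$ outside $K_1$, and $|\nabla h|=O(1/L)$ on $K_1$. Let $M$ be the component of $\{r\le L'\}$ containing $K$. As $L'\uparrow L$, the mean curvature of $\partial'M$ stays bounded while $h\to\infty$ there. So $h$ is a weight for $L'$ close to $L$.

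(2) Choose $0<h_1<\kappa D_1/2$ and $h_2\ge h_1$ with $h_2>\eta_0$ and $D_0>2/h_1-2/h_2$. Choose $0<\kappa'<\kappa/2$ and $\delta>0$ with $\kappa'(D_1-\delta)>h_1$. Define
\[
h=\min\{h_1,\kappa'(\dist(\cdot,U_2)-\delta)^+\}\ \text{ on }U_1,\qquad
\frac1h=\max\Big\{\frac1{h_2},\frac1{h_1}-\frac{\dist(\cdot,U_1)}2\Big\}\ \text{ on }M\setminus U_1.
\]
This function is Lipschitz, vanishes near $\overline U_2$, and equals $h_2$ on $\Gamma$. Almost everywhere outside $U_2$ we have $\cR_h\ge\min\{\kappa-2\kappa',h_1^2/(n-1)\}>0$. A mollification of $h$ is the required weight.
\end{proof}

\subsection{Almost minimizing boundaries}
Let $X^n$ be a closed Riemannian manifold, and let $P$ denote perimeter. A set $E\subset X$ is a \emph{$\Theta$-minimizer} if $P(E)\le P(F)+\Theta|E\triangle F|$ for all $F$. We use the open representative of $E$ whose boundary is the support of the perimeter measure. The following facts are standard; see \cite{Tam} and \cite[Part III]{Mag}.
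\begin{itemize}
\item[(G1)] $\partial E$ is a $C^{1,\alpha}$ hypersurface outside a closed set $\Sing E$ of Hausdorff dimension at most $n-8$. Its area in a ball of radius $r$ is at most $Cr^{n-1}$.
\item[(G2)] A sequence of $\Theta$-minimizers subconverges in $L^1$ to a $\Theta$-minimizer. The boundaries converge in the Hausdorff sense, and limits of singular points are singular. The same holds locally for blow-up sequences, whose limits minimize perimeter in $\mathbb R^n$.
\item[(G3)] If $y\in\partial E$ lies on the boundary of a smooth open ball disjoint from $\partial E$, then $y$ is regular. (The tangent cones at $y$ lie in a half-space.)
\end{itemize}

Let $K\subset M$ be domains with $K\cap\partial'M=\emptyset$. Regard $M$ as a proper subset of a closed connected Riemannian manifold $X$. For $k\in C^\infty(M)$, a \emph{$k$-bubble between $K$ and $M$} is a minimizer of
\[
\cA_k(E)=P(E)+\int_Ek
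\]
among sets with $K\subset E\subset M$ up to measure zero. Bubbles exist by the direct method. Away from $\partial K\cup\partial M$, the regular part of $\partial E$ is smooth and has $H=-k$.

\begin{lem}\label{lem:bubble}
Let $E$ be a $k$-bubble between $K$ and $M$.
\begin{enumerate}
\item $E$ is a $\Theta$-minimizer, where $\Theta$ depends only on $K$, $M$, $X$, and $\sup|k|$.
\item If $H+k<0$ on $\partial'K$, then $\partial E$ misses $\partial'K$. If $H+k>0$ on $\partial'M$, then $\partial E$ misses $\partial'M$.
\item If $k'\le k$, then $E$ is contained in a $k'$-bubble.
\end{enumerate}
\end{lem}

\begin{proof}
We use the inequality $P(E\cup F)+P(E\cap F)\le P(E)+P(F)$.

(1) Extend the normals of $K$ and $M$ to vector fields of length at most one. The divergence theorem and the inequality above give $P(F\cup K)\le P(F)+C|K\setminus F|$ and $P(F\cap M)\le P(F)+C|F\setminus M|$ for every $F$. Now compare $E$ with $(F\cup K)\cap M$.

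(2) Let $Y=\nabla\dist(\cdot,K)$ on a thin outer collar $U$ of $\partial'K$, on which $\Div Y+k<0$. The divergence theorem gives $\cA_k(E\cup U)-\cA_k(E)\le\int_{U\setminus E}(\Div Y+k)$. Hence $|U\setminus E|=0$. At $\partial'M$ one removes a collar in the same way.

(3) If $F$ is a $k'$-bubble, then $\cA_{k'}(E\cup F)+\cA_k(E\cap F)\le\cA_{k'}(F)+\cA_k(E)$. So $E\cup F$ is a $k'$-bubble.
\end{proof}

The next lemma is a relative version of the smoothing of mean convex boundaries in \cite{PS}. It is proved in the appendix.

\begin{lem}\label{lem:smooth}
Let $E$ be a $\Theta$-minimizer whose boundary is smooth outside $Z=\Sing E$. Let $c'>c\ge0$, and suppose that $H\ge c'$ at all regular points in some neighborhood of $Z$. Then for every sufficiently small open neighborhood $O$ of $Z$, there is a compact smooth submanifold $D\subset\overline E$ of codimension zero that agrees with $\overline E$ outside a compact subset of $O$ and has $H>c$ on $\partial D\cap O$.
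\end{lem}

\section{Cutting a fill-in along a bubble}\label{sec:cut}

\begin{prop}\label{prop:cut}
Let $M$ be compact and connected, with $\partial M=\Sigma\sqcup\Gamma$ and $\Sigma\ne\emptyset$. Let $K\subset M\setminus\Gamma$ be a connected domain, let $h$ be a weight vanishing near $K$, and let $\tau>1$. There is a connected domain $D$ with $K\subset D\subset M\setminus\Gamma$ such that, with $S=\partial'D$,
\begin{equation}\label{T1}
\int_Dh^2\varphi\le\tau\int_D|\nabla(h\varphi)|+\int_SH\varphi
\end{equation}
for all Lipschitz functions $\varphi\ge0$ on $D$, and
\begin{equation}\label{T2}
\int_Dh^2\le\int_M(2\tau|\nabla h|-h^2)^+.
\end{equation}
\end{prop}

Take $\varphi=u^2$ in \eqref{T1} and use $4\tau h|u||\nabla u|\le b|\nabla u|^2+4\tau^2h^2u^2/b$. For every constant $b>0$, this gives
\begin{equation}\label{T3}
b\int_D|\nabla u|^2+2\int_SHu^2\ge\int_D\left[\Big(2-\frac{4\tau^2}b\Big)h^2-2\tau|\nabla h|\right]u^2.
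\end{equation}

To prove the proposition in high dimensions, we will change the prescribed mean curvature near singular points many times over. The following lemma shows that the total change is small.

\begin{lem}\label{lem:porous}
Given $X$, $\Theta$, and $\ve>0$, there is $\delta>0$ with the following property. If $\mathcal C$ is a family of $\Theta$-minimizers that is totally ordered by inclusion, then the $\delta$-neighborhood of $Z(\mathcal C)=\bigcup_{E\in\mathcal C}\Sing E$ has volume less than $\ve$.
\end{lem}

\begin{proof}
We first claim that there is $c>0$, independent of $\mathcal C$, such that every closed ball of radius $r<c$ contains a point at distance at least $cr$ from $Z(\mathcal C)$.

If not, there are families $\mathcal C_j$ and balls $B(x_j,r_j)$ with $r_j\to0$, all of whose points lie within $r_j/j$ of $Z(\mathcal C_j)$. Rescale these balls to unit size. Choose $E_j\in\mathcal C_j$ with a boundary point tending to the center. By (G2), a subsequence converges to a perimeter minimizer $E\subset\mathbb R^n$ with $0\in\partial E$. Pick a regular point $y\in\partial E$ with $|y|<1$. Then pick $F_j\in\mathcal C_j$ with singular points tending to $y$. A subsequence converges to a minimizer $F$ with $y\in\Sing F$, and we may assume that $E\subset F$ or $F\subset E$. Since $\partial E$ is touched at $y$ by balls on both sides, one of these balls is disjoint from $\partial F$. This contradicts (G3) and proves the claim.

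Now suppose that the lemma fails for families $\mathcal C_j$ and numbers $\delta_j\to0$. Let $Z$ be a subsequential Hausdorff limit of the closures of $Z(\mathcal C_j)$. Every neighborhood of $Z$ has volume at least $\ve$, so $|Z|\ge\ve$. But the claim passes to $Z$ and shows that $Z$ has no Lebesgue density point. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Choose a smooth function $k_0\le h$ that equals $h$ on $\spt h$ and near $\Gamma$, and satisfies $H+k_0<0$ on $\partial'K$. Fix a constant $k_*>\max\{\sup|k_0|,\tau\sup h\}$ and a small $\delta>0$. Let $E_0$ be a $k_0$-bubble between $K$ and $M$.

Suppose that $k_j$, a $k_j$-bubble $E_j$, and points $x_0,\dots,x_{j-1}$ have been chosen. If $\Sing E_j\subset\bigcup_{i<j}B(x_i,\delta)$, we stop. Otherwise, choose $x_j\in\Sing E_j$ outside this union. Let $0\le\chi_j\le1$ be a cutoff that equals $1$ on $B(x_j,\delta)$ and is supported in $B(x_j,2\delta)$. Put
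\[
k_{j+1}=(1-\chi_j)k_j-\chi_jk_*.
\]
Then $-k_*\le k_{j+1}\le k_j$, so there is a $k_{j+1}$-bubble $E_{j+1}\supset E_j$. The points $x_j$ are $\delta$-separated, so the process stops. Call the last function $k$ and the last bubble $E$. By construction, $k=-k_*$ near $\Sing E$.

The $E_j$ are nested $\Theta$-minimizers with $\Theta$ independent of $\delta$. By Lemma~\ref{lem:porous}, the volume of $O_\delta=\{k\ne k_0\}$ tends to zero with $\delta$. Hence every subsequential limit of $E$ as $\delta\to0$ is a $k_0$-bubble. By Lemma~\ref{lem:bubble}(2) and (G2), $\partial E$ misses $\partial'K\cup\Gamma$ for small $\delta$. The regular part of $\partial E\setminus\Sigma$ is then smooth. It has $H=-k\ge-h$ everywhere, and $H=k_*$ near $\Sing E$.

Let $F\subset E\cap\{h>0\}$ have finite perimeter. Write $P(F)=\alpha+\beta$, where $\alpha$ is the part of the perimeter on $\partial E$ and $\beta$ is the part inside $E$. Then $P(E\setminus F)=P(E)-\alpha+\beta$, so the minimality of $E$ gives $\alpha+\int_Fk\le\beta$. By the isoperimetric inequality for subsets of $M$,
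\[
\int_F(h-k)\le2k_*|F\cap O_\delta|\le2k_*|O_\delta|^{\frac1n}|F|^{\frac{n-1}n}\le\theta(\alpha+\beta),
\]
where $\theta\to0$ as $\delta\to0$. Fix $\delta$ so small that $\theta<1$ and $(1+\theta)/(1-\theta)\le\tau$. We obtain
\begin{equation}\label{setineq}
\alpha+\int_Fh\le\tau\beta.
\end{equation}

Apply Lemma~\ref{lem:smooth} with $c=\tau\sup h$, $c'=k_*$, and $O$ disjoint from $K$. Let $D$ be the component of the resulting submanifold that contains $K$. Put $S_0=S\setminus O\subset\partial E$ and $S_1=S\cap O$. For smooth $\varphi\ge0$, use \eqref{setineq} with $F=D\cap\{h\varphi>t\}$ and integrate over $t>0$. The coarea formula gives
\[
\int_{S_0}h\varphi+\int_Dh^2\varphi\le\tau\int_D|\nabla(h\varphi)|+\tau\int_{S_1}h\varphi.
\]
Since $H\ge-h$ on $S_0$ and $H\ge\tau h$ on $S_1$, this proves \eqref{T1} for smooth $\varphi$. The Lipschitz case follows by approximation.

Using $F=E\cap\{h>t\}$ instead, we get $\int_Eh^2\le\tau\int_E|\nabla h|$. Equivalently, $\int_Eh^2\le\int_E(2\tau|\nabla h|-h^2)$, and this implies \eqref{T2}.
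\end{proof}

The first application is an approximate form of Theorem~\ref{thm:compact}.

\begin{prop}\label{prop:approx}
Let $(\Omega,g)$ be a complete noncompact NNSC fill-in of $(\Sigma,\gamma,\eta)$, and let $\eta'<\eta$ be smooth. Then some domain in $\Omega$ carries a metric with $R>0$ that makes it a fill-in of $(\Sigma,\gamma,\eta')$ with minimal inner boundary.
\end{prop}

\begin{proof}
Choose nonnegative $f_i\in C_c^\infty(\Omega)$ with $\bigcup_i\{f_i>0\}=\Omega$. Make the conformal change by $1+\sum c_iGf_i\ge1$, where the $c_i>0$ are small and decay rapidly. The metric stays complete and $\eta$ changes arbitrarily little. So we may assume that $R>0$.

Fix a connected domain $K$, the set $K_1$ of Lemma~\ref{lem:weights}(1), and a compactly supported cutoff $\chi_1\ge\mathbf 1_{K_1}$. Let $\ve$ be so small that $W=\ve\chi_1<R$. Take $M$ and $h$ from that lemma, and take $D$ from Proposition~\ref{prop:cut} with $\tau=11/10$. Then
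\begin{equation}\label{hW}
\tau|\nabla h|\le\tfrac1{10}h^2+\tfrac12W.
\end{equation}
By \eqref{T2}, $\int_Dh^2\le\int W=O(\ve)$. By \eqref{T3} with $b=3$, and since $2-\frac43\tau^2>\frac15$,
\[
Q(u):=\int_D(a|\nabla u|^2+Wu^2)+2\int_SHu^2\ge\int_D|\nabla u|^2.
\]
Hence $Q$ has a unique minimizer $v$ among functions equal to $1$ on $\Sigma$. It is smooth and satisfies $-a\Delta v+Wv=0$ in $D$ and $\frac a2\partial_\nu v+Hv=0$ on $S$. Uniqueness gives $v=|v|$, so $v>0$ by the strong maximum principle and Hopf's lemma. After the conformal change by $v$, the scalar curvature is $v^{-4/(n-2)}(R-W)>0$ and $S$ is minimal. The data on $\Sigma$ become $(\gamma,\eta+\frac a2\partial_\nu v)$.

It remains to bound $\partial_\nu v$ from below on $\Sigma$. Test the equation for $v$ with $w=(v-1)^+$, and use \eqref{T1} with $\varphi=w$ together with \eqref{hW}. This gives
\[
\int_D|\nabla w|^2\le Q(w)=-\int_DWw-2\int_SHw\le2\tau\int_Dh|\nabla w|.
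\]
Therefore $\int_D|\nabla w|^2=O(\ve)$. Since $w=0$ on $\Sigma$, we get $\|w\|_{L^2(K)}=O(\sqrt\ve)$. The function $w$ is subharmonic, so $w=O(\sqrt\ve)$ on the inner boundary of a fixed thin collar of $\Sigma$. Comparison with a harmonic function on that collar gives $v-1\le w\le C\sqrt\ve\,\dist(\cdot,\Sigma)$ there. Thus $\partial_\nu v\ge-C\sqrt\ve$ on $\Sigma$, with $C$ independent of $\ve$. For small $\ve$ the new mean curvature exceeds $\eta'$, and we lower it to $\eta'$ by Lemma~\ref{lem:BH}.
\end{proof}

The second application is a Shi--Tam inequality in which $R$ may be negative where $h>0$.

\begin{prop}\label{prop:ST}
Let $M$ be compact with $\partial M=\Sigma\sqcup\Gamma$. Suppose that $(\Sigma,\gamma)$ is isometric to a connected strictly convex hypersurface of $\mathbb R^n$, and that its mean curvature $\eta$ in $M$ is positive. If $M$ has a weight with $\cR_h>0$, then $\int_\Sigma\eta\le\int_\Sigma H_0$.
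\end{prop}

\begin{proof}
We may assume that $M$ is connected. Suppose that the conclusion fails, and choose $0<\eta'<\eta$ with $m_{\mathrm{BY}}(\Sigma,\gamma,\eta')<0$. Shi and Tam \cite{ST} construct a scalar-flat asymptotically flat manifold $\mathcal E$ with boundary $(\Sigma,\gamma)$, with $H=-\eta'$, and with mass at most $m_{\mathrm{BY}}(\Sigma,\gamma,\eta')$. Make the conformal change by $1+tGf$ on $\mathcal E$, where $f\ge0$ is compactly supported and positive along $\Sigma$. For small $t>0$ the mass is still negative, $H>-\eta$, and $R>0$ near $\Sigma$. Glue $\mathcal E$ to $M$ by Lemma~\ref{lem:BH}, and extend $h$ by zero. The resulting manifold has negative mass $m$ and compactly supported scalar curvature. It satisfies $\cR_h>0$ on $\spt h$ and $R\ge0$ elsewhere.

Since $2-\frac4a=\frac n{n-1}$, we can choose $0<b<a$ and $\tau>1$ such that
\[
R+\Big(2-\frac{4\tau^2}b\Big)h^2-2\tau|\nabla h|\ge0
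\]
everywhere. Apply Proposition~\ref{prop:cut} to the region inside a large coordinate sphere, with this sphere in the role of $\Sigma$, and then put the exterior back. We obtain a connected asymptotically flat manifold $D$ with compact boundary $S$. By \eqref{T3},
\[
Q(u):=\int_D(a|\nabla u|^2+Ru^2)+2\int_SHu^2\ge(a-b)\int_D|\nabla u|^2
\]
for all $u$ of finite energy. So $Q$ has a unique minimizer $u$ with $u-1\in L^{2n/(n-2)}$. As before, $u$ is smooth and positive, and the conformal change by $u$ is scalar-flat with minimal boundary. At infinity, $u=1+A|x|^{2-n}+o(|x|^{2-n})$. Integration by parts gives $0\le Q(u)=-a(n-2)\omega_{n-1}A$. The new mass is therefore $m+2A\le m<0$, contrary to Theorem~\ref{thm:pmt}.
\end{proof}

\section{Static fill-ins}\label{sec:static}

Proposition~\ref{prop:approx} proves Theorem~\ref{thm:compact} whenever $\eta$ can be increased. As in the work of Corvino \cite{Cor} and Jauregui \cite{Jau}, the obstruction to doing so is a static potential. For us it is important that this potential is bounded above and below at infinity.

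\begin{lem}\label{lem:dichotomy}
Let $(\Omega,g)$ be a complete noncompact NNSC fill-in of $(\Sigma,\gamma,\eta)$. Suppose that no complete NNSC metric on $\Omega$ induces $\gamma$ and has $H>\eta$. Then $R\equiv0$, and there is a smooth function $V>0$ on the interior of $\Omega$ with
\begin{equation}\label{static}
\Delta V=0,\qquad\nabla^2V=V\Ric,
\end{equation}
such that $V$ and $1/V$ are bounded outside every domain $K$.
\end{lem}

\begin{proof}
If $R>0$ somewhere, choose $0\not\equiv f\ge0$ with compact support in $\{R>0\}$. For small $t>0$, the conformal change by $1-tGf$ contradicts the hypothesis. So $R\equiv0$.

Let $\omega_j$ be harmonic on $\Omega_j$, equal to $1$ on $\Sigma$ and to $0$ on $\partial'\Omega_j$, and let $\omega=\lim\omega_j$. If $\omega\not\equiv1$, the conformal change by $(1+\omega)/2$ contradicts the hypothesis. So $\omega_j\to1$. If $v$ is a bounded harmonic function on $\Omega$, then on $\Omega_j\setminus K$ we have $v\le\max_{\partial'K}v+2(1-\omega_j)\sup|v|$, and likewise for $-v$. Hence
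\begin{equation}\label{maxpr}
\min_{\partial'K}v\le v\le\max_{\partial'K}v\quad\text{on }\Omega\setminus K.
\end{equation}

Write $\mathcal Nf=-\partial_\nu Gf|_\Sigma$, and let $\mathcal L$ be the linearization of scalar curvature at $g$. We claim that there is no symmetric two-tensor $q$, compactly supported in the interior, with $\mathcal N\mathcal Lq>0$ on all of $\Sigma$. Given such a $q$, let $\chi\ge0$ be a compactly supported cutoff equal to $1$ on $\spt q$. Put $f=\mathcal Lq-\theta\chi$, where $\theta>0$ is so small that $\mathcal Nf>0$. For $g_t=g+tq$ and $u=1-\frac taGf$,
\[
-a\Delta_{g_t}u+R_{g_t}u=t\theta\chi+O(t^2),
\]
and the error is supported in $\spt q$. Moreover $\partial_\nu u>0$ on $\Sigma$, and $Gf$ is bounded. For small $t>0$, the metric $u^{4/(n-2)}g_t$ contradicts the hypothesis. This proves the claim.

By the Hahn--Banach theorem, there is a probability measure $\mu$ on $\Sigma$ with $\int\mathcal N\mathcal Lq\,d\mu=0$ for all $q$. Approximate $\mu$ weakly by smooth densities $\phi_i\ge0$. Let $V_i$ be the limit of the harmonic functions on $\Omega_j$ with boundary values $\phi_i$ on $\Sigma$ and $0$ on $\partial'\Omega_j$. Each $V_i$ is bounded, and Green's identity gives $\int_\Omega V_if=\int_\Sigma\phi_i\mathcal Nf$. So the $V_i$ converge in the interior, as distributions and hence locally uniformly, to a harmonic function $V$ with $\int_\Omega Vf=\int\mathcal Nf\,d\mu$. This function is positive and inherits \eqref{maxpr}. Finally, $0=\mathcal L^*V=-(\Delta V)g+\nabla^2V-V\Ric$.
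\end{proof}

\begin{prop}\label{prop:static}
Let $(\Omega,g)$ be a complete noncompact fill-in with a function $V$ as in Lemma~\ref{lem:dichotomy}. Then there is a connected domain $D$ with $H\ge0$ on $\partial'D$.
\end{prop}

For the rest of this section, fix a connected domain $K$. Change $V$ inside $K$ so that it is smooth and positive up to $\Sigma$. The optical metric $\hat g=V^{-2}g$ is then uniformly equivalent to $g$. Areas, volumes, and curvatures always refer to $g$.

On a hypersurface $T$ outside $K$, equation \eqref{static} gives
\begin{equation}\label{lapV}
\Delta_TV=-V\Ric(\nu,\nu)-H\partial_\nu V.
\end{equation}
Hypersurfaces that are equidistant for $\hat g$ move with normal speed $V$. If $s$ is the $\hat g$-distance, $A$ the second fundamental form, and $J$ the area element, it follows that
\begin{equation}\label{ray}
\partial_s\log J=VH,\qquad\partial_s(H/V)=-|A|^2\le-\frac{H^2}{n-1}.
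\end{equation}
This is the static form of the Raychaudhuri equation; see \cite{Gal,Bre}. It implies that $J^{1/(n-1)}$ is a concave function of $\int V^2\,ds$ along each normal geodesic, up to the first focal point.

\begin{lem}\label{lem:confine}
Let $K'\supset K$ be compact and let $P_0>0$. There are a compact set $K''\supset K'$ and a number $\ve_0>0$ with the following property. Let $E$ be a bubble with $P(E)\le P_0$ whose regular boundary in $K''\setminus K'$ is smooth and has $|H|\le\ve_0$. Then every component of $\partial E$ that meets $K'$ lies in $K''$.
\end{lem}

\begin{proof}
Let $d$ be the $\hat g$-distance from $K'$, and let $\hat B$ denote $\hat g$-balls. Consider a point $x$ with $\rho=d(x)\ge4$. The constants below do not depend on $x$ or $E$.

We first use the volume argument of Calabi and Yau. Let $y$ be the point with $d(y)=2$ on a shortest geodesic from $x$ to $K'$. The ball $\hat B(y,1)$ has volume at least $v_0>0$, and its points have distance between $\rho-3$ and $\rho-1$ from $x$. Geodesics from $x$ of length at most $\rho-1$ avoid $K'$. Along such a geodesic, before its cut point, concavity and the bounds on $V$ give $J(s)\ge cJ(s')$ for $\rho/8\le s\le\rho/4$ and $\rho-3\le s'\le\rho-1$. Integrating in polar coordinates, we find that
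\begin{equation}\label{vollower}
|\hat B(x,\rho/4)|\ge c\rho.
\end{equation}

Now suppose that $x\in\partial E$ and that $|H|\le1/\rho$ on the regular boundary in $\hat B(x,\rho/2)$. Every point of $\hat B(x,\rho/4)\setminus\partial E$ is joined to $\partial E$ by a shortest geodesic inside $\hat B(x,\rho/2)$. Its foot point is regular by (G3). By \eqref{ray}, $\partial_s\log J\le C/\rho$ along this geodesic. Hence
\[
|\hat B(x,\rho/4)|\le C\rho\,|\partial E\cap\hat B(x,\rho/2)|.
\]
Together with \eqref{vollower}, this shows that $\partial E$ has area at least $c_1>0$ in $\{\rho/2<d<3\rho/2\}$.

Choose an integer $I>P_0/c_1$, and put $K''=\{d\le2\cdot4^I\}$ and $\ve_0=4^{-I}$. A component of $\partial E$ that meets $K'$ and leaves $K''$ has points with $d=4^i$ for $i=1,\dots,I$. The corresponding shells are disjoint, so $P(E)\ge Ic_1>P_0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:stable}
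Let $E$ be a $k$-bubble between $K$ and $M$ whose boundary misses $\partial'M$. Let $K'\supset K$ be compact, and suppose that some component of $\partial E$ misses $K'$.
\begin{enumerate}
\item The inequality $(n-1)V|\nabla(k/V)|<k^2$ cannot hold everywhere on $M\setminus K'$.
\item If $k=0$ outside $K'$, then this component contains no singular point.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\partial E$ is compact, the component lies in an open and closed subset $T\subset\partial E$ that misses $K'$. On the regular part of $T$ we have the stability inequality
\[
\int_T|\nabla\phi|^2-\big(|A|^2+\Ric(\nu,\nu)-\partial_\nu k\big)\phi^2\ge0.
\]
Put $\phi=V\xi$, and use \eqref{lapV} and $H=-k$. This gives
\[
\int_T\xi^2\big(|A|^2V^2-V^3\partial_\nu(k/V)\big)\le\int_TV^2|\nabla\xi|^2.
\]
By (G1), the singular set has zero capacity in $T$, so we may let $\xi\to1$. Thus
\[
\int_T|A|^2V^2\le\int_TV^3|\nabla(k/V)|.
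\]
Since $|A|^2\ge k^2/(n-1)$, this proves (1). In case (2), $A\equiv0$ on the regular part of $T$. Every tangent cone of $T$ then has a flat regular part, so it is a union of hyperplanes. Being minimizing, it is a single hyperplane.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
Choose a compactly supported smooth function $k_0\le0$ with $H+k_0<0$ on $\partial'K$. Put $K_1=K\cup\spt k_0$ and $P_0=P(K)+\int|k_0|+1$. Let $K_2$ be the set given by Lemma~\ref{lem:confine} for $(K_1,P_0)$. Let $0\le\chi\le1$ be a cutoff equal to $1$ near $K_2$, with compact support $K_3$. Let $K_4$ be a connected domain containing the set given by Lemma~\ref{lem:confine} for $(K_3,P_0)$, such that $\Omega\setminus K_4$ has no relatively compact component. Fix a connected domain $M_0$ containing a neighborhood of $K_4$.

Let $r$ be as in the proof of Lemma~\ref{lem:weights}, and fix $B>(n-1)/\inf V$. For $0<\ve\le1/\int\chi$ and a large regular value $L$ of $r$, put
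\[
k=k_0-\ve\chi+\frac{BV}{L-r}.
\]
Let $M$ be the component of $\{r\le L'\}$ containing $K$, where $L'<L$ is so close to $L$ that $H+k>0$ on $\partial'M$. Let $E$ be a $k$-bubble between $K$ and $M$. Comparison with $K$ gives $P(E)\le P_0$. Outside $K_3$ we have $(n-1)V|\nabla(k/V)|<k^2$, by the choice of $B$. So Lemma~\ref{lem:stable}(1) shows that every component of $\partial E$ meets $K_3$. For large $L$, Lemma~\ref{lem:confine} then gives $\partial E\subset K_4$, and hence $E\subset K_4$.

In particular, $E$ is a $k$-bubble between $K$ and the fixed domain $M_0$. Letting $L\to\infty$, we obtain a $(k_0-\ve\chi)$-bubble $E_\ve$ between $K$ and $M_0$, with $E_\ve\subset K_4$ and $P(E_\ve)\le P_0$. Its boundary misses $\partial'K$ by Lemma~\ref{lem:bubble}(2). So the regular part of $\partial E_\ve\setminus\Sigma$ is smooth, with
\[
H=\ve\chi-k_0\ge\ve\chi\ge0.
\]

Along a sequence $\ve\to0$, the sets $E_\ve$ converge to a $k_0$-bubble $E_0\subset K_4$ with $P(E_0)\le P_0$. The components of $\partial E_0$ that meet $K_1$ lie in $K_2$ by Lemma~\ref{lem:confine}. The others are smooth by Lemma~\ref{lem:stable}(2). Thus $\Sing E_0\subset K_2$. By (G2), there is $\ve>0$ for which $\chi=1$ near $\Sing E_\ve$. Apply Lemma~\ref{lem:smooth} to $E_\ve$ with $c=0$ and $c'=\ve$, and take the component containing $K$.
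\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
If $\Omega$ is compact, take $D=\Omega$. Otherwise, if some complete NNSC metric on $\Omega$ induces $\gamma$ and has $H>\eta$, apply Proposition~\ref{prop:approx} to that metric. In the remaining case, Lemma~\ref{lem:dichotomy} and Proposition~\ref{prop:static} show that $g$ is scalar-flat and give a connected domain $D$ with $H\ge0$ on $S=\partial'D$. If $H\equiv0$ on $S$, then $(D,g)$ is the required fill-in.

If not, solve $\Delta u=0$ on $D$, with $u=1$ on $\Sigma$ and $\frac a2\partial_\nu u+Hu=0$ on $S$. Then $0<u\le1$ and $u$ is not constant, so $\partial_\nu u>0$ on $\Sigma$. After the conformal change by $u$, the metric is scalar-flat, $S$ is minimal, and $H>\eta$ on $\Sigma$. In this metric, solve $-\Delta\phi=1$ with $\phi=0$ on $\Sigma$ and $\partial_\nu\phi=0$ on $S$. For small $t>0$, the conformal change by $1+t\phi$ has $R>0$ and preserves both boundary properties. Lemma~\ref{lem:BH} now lowers the mean curvature of $\Sigma$ to $\eta$.
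\end{proof}

When $\eta>0$, a minimal inner boundary can be used to increase $\eta$.

\begin{lem}\label{lem:reflect}
Let $\eta>0$, and let $D$ be a compact NNSC fill-in of $(\Sigma,\gamma,\eta)$ with nonempty minimal inner boundary $S$. Then the double $D'$ of $D$ along $S$, whose boundary is $\Sigma\sqcup\Sigma'$, has a metric with $R>0$ that induces $\gamma$ on $\Sigma$ and has $H>\eta$ on $\Sigma$ and $H>0$ on $\Sigma'$. Moreover, $(\Sigma,\gamma,\eta)$ has a complete NNSC fill-in.
\end{lem}

\begin{proof}
Let $w$ be harmonic with $w=0$ on $\Sigma$ and $w=1$ on $S$. Let $-\Delta\phi=1$ with $\phi=0$ on $\partial D$. For small $t>0$, let $g_1$ and $g_2$ be the conformal changes by
\[
u_1=1-tw+t^2\phi,\qquad u_2=1-3t+2tw+t^2\phi.
\]
Both metrics have $R>0$, and they agree on $S$. Note that $\partial_\nu w<0$ on $\Sigma$ and $\partial_\nu w>0$ on $S$. Hence $H_{g_1}>\eta$ on $\Sigma$, $H_{g_1}+H_{g_2}>0$ on $S$, and $H_{g_2}>0$ on all of $\partial D$. Gluing $(D,g_1)$ to $(D,g_2)$ along $S$ gives $D'$. For the last assertion, continue with an infinite periodic chain of copies of $(D,g_2)$, glued alternately along $\Sigma$ and along $S$. Then lower the mean curvature of the remaining boundary to $\eta$.
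\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BY}]
It suffices to find a compact manifold $M$ with $\partial M=\Sigma\sqcup\Gamma$ that induces $\gamma$ on $\Sigma$, has $H>\eta$ there, and carries a weight with $\cR_h>0$. Indeed, we may then count $\Sigma\setminus\Sigma_1$ as part of $\Gamma$, and Proposition~\ref{prop:ST} gives $\int_{\Sigma_1}\eta<\int_{\Sigma_1}H\le\int_{\Sigma_1}H_0$.

In the complete noncompact case, the domain given by Theorem~\ref{thm:compact} has nonempty inner boundary. Take $M=D'$ from Lemma~\ref{lem:reflect}, with $h=0$.

In the shielded case, take $M$ and $h$ from Lemma~\ref{lem:weights}(2). Each component of $M$ that meets $\Sigma$ also meets $\Gamma$, so it contains points where $R>0$. Discard the other components. Choose $f\ge0$, supported in $\{R>0\}$ and nontrivial on each component. Solve $-\Delta u=-tf+t^2$ with $u=1$ on $\partial M$. For small $t>0$, the conformal change by $u$ has $R>0$ on $M$ and $H>\eta$ on $\Sigma$. The strict inequalities on $\spt h$ and on $\Gamma$ persist, so $h$ is a weight with $\cR_h>0$.
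\end{proof}

For Theorem~\ref{thm:total} we need Bartnik's quasi-spherical metrics \cite{Bartnik}, in the form used in \cite{ST,SWW}. Let $\gamma_t$ be a smooth path of metrics on a closed manifold $T^{n-1}$, with scalar curvatures $R_t$. Suppose that $\bar A=\frac12\partial_t\gamma_t$ is positive definite, and let $\bar H$ be its trace. In the metric $N^2dt^2+\gamma_t$, the slices have $A=\bar A/N$ and $H=\bar H/N$, and
\begin{equation}\label{evol}
\partial_tH=-\Delta_{\gamma_t}N+\tfrac N2\big(R_t-R-H^2-|A|^2\big).
\end{equation}
We prescribe $R=q(t)+2p(t)/N$, where $q\le R_t$ and $p\ge0$. Then \eqref{evol} becomes the parabolic equation
\begin{equation}\label{QS}
\bar H\partial_tN=N^2\Delta_{\gamma_t}N+\tfrac12(q-R_t)N^3+pN^2+\big(\partial_t\bar H+\tfrac12\bar H^2+\tfrac12|\bar A|^2\big)N.
\end{equation}
Any positive initial mean curvature can be prescribed. On a bounded interval, an upper bound for $N$ gives a positive lower bound by the maximum principle. By parabolic regularity, the solution therefore exists as long as $N$ is bounded above. This is automatic when $p=0$. Since $H^2\ge|A|^2$, we also have
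\begin{equation}\label{mono}
\frac d{dt}\int_TH\,d\mu_{\gamma_t}=\int_T\tfrac N2\big(R_t-R+H^2-|A|^2\big)\,d\mu_{\gamma_t}\ge-p(t)\,|T|_{\gamma_t}.
\end{equation}

\begin{thm}\label{thm:weighted}
Given $(\Sigma,\gamma)$ and $\sigma\in\mathbb R$, there is a constant $\Lambda$ with the following property. Let $M$ be compact with $\partial M=\Sigma\sqcup\Gamma$, inducing data $(\gamma,\eta)$ on $\Sigma$ with $\eta\ge0$. If $M$ has a weight with $\cR_h\ge\sigma$, then $\int_\Sigma\eta\le\Lambda$.
\end{thm}

\begin{proof}
Call an object \emph{fixed} if it depends only on $(\Sigma,\gamma,\sigma)$. After a small conformal change supported near $\Sigma$, which increases $\eta$, we may assume that $\eta>0$ and $\cR_h>\sigma-1$. We attach four pieces to $M$. The first is the collar of Wang and Wei \cite{WW}. The second is a variant of the reduction to spheres in \cite{FHH}, and the third comes from \cite{SWW}.

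\emph{Step 1: a fixed positive lower bound for the mean curvature.}
Solve \eqref{QS} on $\Sigma\times[0,1]$ with $\gamma_t=(1+t)^2\gamma$, $p=0$, $q=\min_{\Sigma\times[0,1]}R_t-1$, and initial mean curvature $\eta$. The maximum of $N$ satisfies $N_{\max}'\le-cN_{\max}^3+CN_{\max}$ with fixed $c,C>0$. So at $t=1$ it has a fixed upper bound, whatever its initial value. The final data $(4\gamma,\eta_1)$ thus satisfy $\eta_1\ge\kappa$ for a fixed $\kappa>0$. By \eqref{mono}, $\int\eta_1\ge\int\eta$, where each integral uses the corresponding induced metric.

\emph{Step 2: transferring a fixed fraction of the total to a sphere.}
Fix a partition of unity $\chi_1,\dots,\chi_I$ on $\Sigma$ such that each $\spt\chi_i$ lies in the interior of an embedded closed disc. Choose $i$ with $\int\chi_i\eta_1\ge\frac1I\int\eta_1$. There are finitely many possibilities, so we treat $i$ as fixed. Let $B=\spt\chi_i$, let $B'$ be the disc, and put
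\[
\eta_2=\kappa+\chi_i(\eta_1-\kappa).
\]
Then $\kappa\le\eta_2\le\eta_1$, $\eta_2=\kappa$ outside $B$, and $\int_B\eta_2\ge\frac1I\int\eta$.

Give $\Sigma\times[0,1]$ the metric $ds^2+4e^{2\kappa s/(n-1)}\gamma$, whose slices have mean curvature $\kappa$ with respect to $\partial_s$. Fix a smooth closed $n$-ball $\mathcal B\subset\Sigma\times[0,\frac12]$ whose boundary sphere $T$ meets $\Sigma\times\{0\}$ exactly in $B'\times\{0\}$. Fix $0<\delta<1/\kappa$ such that $B\times(0,\delta]$ lies in the interior of $\mathcal B$. We compute the mean curvature of $T$ with the normal pointing into $\mathcal B$. It equals $\kappa$ on $B'\times\{0\}$, so the set where it is nonpositive is a compact subset of $T\cap\{s>0\}$. A fixed conformal change supported near this set makes it positive on all of $T$. Call the resulting metric $g_0$. It is unchanged near $\Sigma\times\{0,1\}$ and near $B\times[0,\delta]$.

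Let $\zeta(s)\ge0$ equal $1$ near $0$ and have support in $[0,\delta)$. Let $g_1$ be the conformal change of $g_0$ by
\[
u=1+\tfrac2a(\eta_2-\kappa)\,\zeta(s)\big(s-\tfrac\kappa2s^2\big)\ge1.
\]
Along $s=0$ we have $u=1$, $\frac a2\partial_su=\eta_2-\kappa$, and $\Delta_{g_0}u=0$. Hence this slice has $g_1$-mean curvature $\eta_2$ with respect to $\partial_s$, and $R_{g_1}=R_{g_0}$ along it.

Translate $\mathcal B$ by $\ve>0$ in the $s$ direction, and remove the interior of the translated ball. The remaining manifold $X_\ve$ has boundary $(\Sigma\times\{0,1\})\sqcup T_\ve$. On $X_\ve$, the metrics $g_1$ and $g_0$ differ only in $B\times[0,\ve]$. So $R_{g_1}>\min R_{g_0}-1$ on $X_\ve$ when $\ve$ is small, depending on $\eta_2$.

As $\ve\to0$, the data of $T_\ve$ converge smoothly to those of $T$ in $g_1$. The limiting metric $\gamma_T$ is fixed, because $u=1$ on $T$. The limiting mean curvature is positive, and equals $\eta_2$ on $B$. Thus for small $\ve$ we have $H>0$ on $T_\ve$ and
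\[
\int_{T_\ve}H\ge\frac1{2I}\int_\Sigma\eta.
\]
Since $\eta_2\le\eta_1$, we can attach $(X_\ve,g_1)$ to the first piece along $\Sigma\times\{0\}$. We add $\Sigma\times\{1\}$, whose mean curvature is $\kappa>0$, to $\Gamma$.

\emph{Step 3: making the sphere round.}
Fix a unit round metric $\gamma_S$ on $T$ and a radius $r_0$ with $r_0^2\gamma_S>2\gamma_T$. For small $\ve$, the linear path from the metric of $T_\ve$ to $r_0^2\gamma_S$ is strictly increasing, and its scalar curvatures have a fixed lower bound $q$. Solve \eqref{QS} along this path with $p=0$, starting from the mean curvature of $T_\ve$. By \eqref{mono}, the total mean curvature does not decrease.

Glue these three pieces to $M$ by Lemma~\ref{lem:BH}, and extend $h$ by zero. Each piece has a fixed lower bound for its scalar curvature. So there is a fixed $h_0>0$ such that $\cR_h>-\frac n{n-1}h_0^2$ on the glued manifold. It follows that
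\begin{equation}\label{shifted}
\cR_{h+h_0}\ge\cR_h+\tfrac n{n-1}h_0^2>0.
\end{equation}

\emph{Step 4: bringing the weight down to zero.}
Continue with the path $r^2\gamma_S$ for $r\ge r_0$, whose scalar curvature is $R_r=(n-1)(n-2)/r^2$. Let $\tilde h(r)\ge0$ be a nonincreasing function with $\tilde h(r_0)=h_0$, to be specified. Solve \eqref{QS}, starting from the final mean curvature of Step 3, with
\[
q=\tfrac12R_r-\tfrac n{n-1}\tilde h^2,\qquad p=-\tilde h'.
\]
Since $|\nabla\tilde h|=p/N$, this choice means that $\cR_{\tilde h}=\frac12R_r>0$. Here $H=(n-1)/(rN)$, so the minimum $y(r)$ of $H$ occurs where $N$ is maximal. By \eqref{evol}, for almost every $r$,
\begin{equation}\label{yineq}
(y-\tilde h)'\ge\frac{n-1}{2ry}\Big(\tfrac12R_r-\tfrac n{n-1}(y^2-\tilde h^2)\Big).
\end{equation}

As long as $\tilde h\equiv h_0$, this reads
\[
\big(r^n(y^2-h_0^2)\big)'\ge\tfrac12(n-1)^2(n-2)\,r^{n-3}.
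\]
Hence $y$ stays bounded away from zero, and the solution continues. Since $r^n(y^2-h_0^2)$ starts above $-r_0^nh_0^2$, there is a fixed $r_1>r_0$ with $y(r_1)>h_0$.

We now fix $\tilde h$ to equal $h_0$ on $[r_0,r_1]$ and to vanish near $r_2=r_1+1$. On $[r_1,r_2]$, the right side of \eqref{yineq} is positive whenever $y-\tilde h$ is positive and smaller than a fixed constant. So $y-\tilde h$ has a positive lower bound on this interval, and the solution exists up to $r_2$. By \eqref{mono}, the last sphere satisfies
\[
\int H\ge\frac1{2I}\int_\Sigma\eta-h_0\,\omega_{n-1}r_2^{n-1}.
\]

Attach this fourth piece by Lemma~\ref{lem:BH}, keeping $R>-\frac n{n-1}h_0^2$ near $r=r_0$. The function equal to $h+h_0$ on the earlier part and to $\tilde h$ on the fourth piece is a weight, with the last sphere in the role of $\Sigma$. It has $\cR>0$, by \eqref{shifted} and the choice of $q$ and $p$. Proposition~\ref{prop:ST} gives $\int H\le(n-1)\omega_{n-1}r_2^{n-2}$ on the last sphere. Therefore
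\[
\int_\Sigma\eta\le2I\,\omega_{n-1}r_2^{n-2}\,(n-1+h_0r_2),
\]
and the right side is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
A compact fill-in has the weight $h=0$. By Lemma~\ref{lem:weights}, a complete noncompact fill-in with $R\ge\sigma$ contains a domain with a weight satisfying $\cR_h\ge\sigma-1$, and a shielded fill-in contains one with $\cR_h\ge0$. In each case, Theorem~\ref{thm:weighted} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
Part (1) follows from Theorem~\ref{thm:compact} and Lemma~\ref{lem:reflect}, since a compact fill-in without inner boundary is complete.

For (2) we cut and cap, as Mantoulidis and Miao \cite{MM} do for compact three-manifolds. Assume that $\Omega$ is noncompact, and take $D'$ from Theorem~\ref{thm:compact} and Lemma~\ref{lem:reflect}. Its boundary is strictly mean convex. By Lemma~\ref{lem:bubble} and (G1), a $0$-bubble between a thin collar of $\Sigma$ and $D'$ is bounded by $\Sigma$ and a smooth, two-sided, stable minimal hypersurface $(S,\gamma')$. Since $R>0$, the first Jacobi eigenfunction $\phi>0$ on each component of $S$ satisfies $R_{\gamma'}-2\Delta\phi/\phi>0$.

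Attach $S\times[0,1]$ to the bubble, with the metric
\[
L^2\phi^{2(1-s)}dt^2+\phi^{2s/(n-2)}\gamma',
\]
where $s(t)$ increases from $0$ to $1$ and is constant near the endpoints. By \eqref{evol} and the conformal change formula on $S$, the scalar curvature of this metric is at least $\phi^{-2s/(n-2)}(R_{\gamma'}-2\Delta\phi/\phi)-O(L^{-2})$. This is positive for large $L$. Both ends are totally geodesic, and the new inner boundary has positive scalar curvature. By attaching further long cylinders, we can move its metric along any path of such metrics.

If $n=3$, the components of $S$ are spheres and projective planes. By uniformization, we can make them all round of curvature one. The number of projective planes is congruent to $\chi(S)$, and hence to $\chi(\Sigma)$, modulo $2$. It is therefore even. Identify the projective planes in pairs, and cap the spheres with hemispheres.

If $n=4$, then $S$ is orientable. By Perelman's classification, each component is a connected sum of spherical space forms and copies of $S^2\times S^1$. By Marques \cite{Mar}, its metrics of positive scalar curvature form a path-connected space modulo diffeomorphisms. So it suffices that \emph{some} such metric bounds a compact manifold with $R>0$ and $H\ge0$. For $S^2\times S^1$, use $S^3_+\times S^1$. A nontrivial spherical space form group is conjugate in $O(4)$ to a subgroup of $U(2)$, so it is the group at infinity of a scalar-flat ALE four-manifold \cite{LV}. Truncate this manifold, or $\mathbb R^4$ in the case of $S^3$, at a large radius, and make $R>0$ by a small conformal change. The property passes to connected sums by Gajer's theorem on traces of surgeries \cite{Gaj}.

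In both cases we obtain a compact manifold with $R>0$, boundary $(\Sigma,\gamma)$, and $H>\eta$. Join its components by interior connected sums \cite{GL}, and lower $H$ to $\eta$.
\end{proof}

\appendix
\section{Smoothing near the singular set}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Call a smooth function $F$ \emph{$c$-convex} at a point if $\tr_\Pi\nabla^2F>c|\nabla F|$ for every tangent hyperplane $\Pi$ there. Sums of $c$-convex functions are $c$-convex. Their regular level sets have $H>c$ with respect to the gradient.

Let $\beta(t)=e^{-1/t}$ for $t>0$ and $\beta(t)=0$ for $t\le0$. We will use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that on a compact set, $\nabla\phi\ne0$ and the level sets of $\phi$ have $H>c$ with respect to $\nabla\phi$. Then there is $t_0>0$ such that, for every constant $t$, the function $\beta(\phi+t)$ is $c$-convex at the points of this set where $0<\phi+t\le t_0$.
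\end{itemize}
Indeed, compactness gives $\tr_\Pi(\nabla^2\phi+C\,d\phi\otimes d\phi)>c|\nabla\phi|$ for all $\Pi$ once $C$ is large, and $\beta''/\beta'\to\infty$ at $0^+$.

We may assume that $H\ge c'$ on the regular boundary in a neighborhood of $\overline O$. Choose an open set $O_1\supset Z$ and a cutoff $0\le\zeta\le1$ that is compactly supported in $O$ and equals $1$ near $\overline O_1$. Let $\rho$ be the signed distance to $\partial E$, positive in $E$. For small $s>0$, put
\[
\psi=\rho-s\zeta,\qquad D_0=\{\psi\ge0\},\qquad L=\{\psi=0\}.
\]
Near $L\setminus O_1$, the function $\psi$ is smooth with nonzero gradient, and $L$ is a $C^2$-small perturbation of a compact part of the regular boundary. So $L$ has $H>c$, with respect to $-\nabla\psi$, on $(L\cap\overline O)\setminus O_1$.

Next we construct a barrier at each point $x\in L\cap\overline O_1$. We have $\rho(x)=s$, and a nearest point $y\in\partial E$ is regular by (G3). Choose a small smooth hypersurface $T$ outside $E$, tangent to $\partial E$ at $y$, whose second fundamental form at $y$ is that of $\partial E$ minus $\frac{c'-c}{2(n-1)}g$. The segment from $y$ to $x$ minimizes distance to $\partial E$, and $T$ bends strictly away from it. Comparing index forms shows that $x$ is not a focal point of $T$. So the normal distance $d_T$ is smooth near $x$, with $d_T\ge\rho$ and $d_T(x)=s$. By the Riccati equation, its level set through $x$ has
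\[
H\ge\tfrac12(c+c')-s\sup|\Ric|>c
\]
at $x$ with respect to $-\nabla d_T$, provided that $s$ is small, independently of $x$.

Put $\phi_x=s-d_T-\dist(\cdot,x)^4$. It satisfies the hypothesis of $(*)$ on a small closed ball $B_x\subset\{\zeta=1\}$ about $x$. Moreover $\phi_x(x)=0$, and $\phi_x\le-\dist(\cdot,x)^4$ on $B_x\cap D_0$. For small $t_x>0$, the function $\beta(\phi_x+t_x)$ therefore vanishes near $\partial B_x\cap D_0$. Extended by zero, it is smooth near $D_0$, positive at $x$, and $c$-convex at all points of $D_0$ where it is positive. A finite positive combination of these functions gives a smooth function $\Phi\ge0$ near $D_0$, supported in $\{\zeta=1\}$, with $\Phi>1$ on $L\cap\overline O_1$. It is $c$-convex on $D_0\cap\{\Phi>0\}$.

As $t\to0$, the compact sets $C_t=\{0\le\psi\le t\}\cap\{\Phi\le1\}$ shrink to a subset of $L\setminus\overline O_1$. So for small $t>0$, the function $\psi$ is smooth near $C_t$. By $(*)$, we may also assume that $\Phi_0=\beta(t-\psi)/\beta(t)$ is $c$-convex at the points of $C_t\cap\overline O$ where it is positive. For a constant $b\ge1$, define
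\[
\Psi=b\Phi+\Phi_0,\qquad D=\{x\in D_0:\Psi(x)\le1\}.
\]
The function $\Psi$ is smooth near $D$, and $\Psi>1$ where $\psi<0$. Hence $D$ coincides with $\{\Psi\le1\}$ in a neighborhood of $D$.

By Sard's theorem, we can choose $b$ to be a regular value of $(1-\Phi_0)/\Phi$ on the open set where $\Phi>0$ and $\Phi_0$ is smooth. Then $\nabla\Psi\ne0$ at the points of $D$ where $\Psi=1$ and $\Phi>0$. At the points where $\Psi=1$ and $\Phi=0$, we have $\psi=0$ and $\nabla\Psi=\nabla\Phi_0\ne0$. So $D$ is smooth, and it agrees with $\overline E$ outside $\spt\zeta$.

At each point of $\partial D\cap O$, each of the two summands of $\Psi$ is either $c$-convex or vanishes to second order, and at least one of them is positive. Thus $\Psi$ is $c$-convex there, and $H>c$.
\end{proof}

\end{document}
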